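\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\Large\bf Exact Synchronization With Positive Conditional Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\centerline{\bf Abstract}

Synchronization with positive conditional Lyapunov exponents is attributed to round-off, following Zhou and Lai (Phys. Rev. E {\bf 58}, 5188 (1998)). We prove that it can occur in exact arithmetic, in the same one-way coupled logistic lattice, of any length. For a suitable smooth, ergodic, chaotic drive, all conditional exponents of the synchronized motion are positive, yet an open set of response states converges to it at a stretched exponential rate. For one site the probability of convergence can be brought arbitrarily close to one. We also prove, for every drive, that such convergence cannot be exponential, and that a positive exponent does exclude synchronization, for almost every initial state, when it is measured along the response.

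\bigskip
PACS number(s): 05.45.Xt, 05.45.Ra
\end{minipage}
\end{center}

\newpage

A positive Lyapunov exponent means that nearby orbits move apart at an exponential rate, so two free copies of a chaotic system do not keep in step. A common input can change this. A replica of a subsystem may lock onto the system that drives it [1], a different response may become a function of its drive [2], and copies of one system may be brought together by the same noise [3]. In each case the accepted test is the sign of the largest conditional Lyapunov exponent.

Whether a negative sign is necessary has been disputed. The coalescence of noisy logistic maps reported in [4] was traced to finite precision [5,6]. Shuai, Wong and Cheng [7] then reported synchronization with positive conditional exponents (SP) in a one-way coupled map lattice. Zhou and Lai [8] repeated those simulations in three precisions and found that the synchronization time grows exponentially with the number of digits. They concluded that SP is caused by round-off and that synchronization requires a negative exponent.

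Later work has supported this view. The coalescence time has been explained as a first-passage time [9], and the artifact has been seen again in logistic chains [10]. For a class of random circle maps without critical points, a positive exponent provably prevents synchronization [11]. The exceptions known to us are of other kinds. Perron effects concern special orbits of non-autonomous systems or of maps on non-compact domains [12,13]. Typical orbits of certain quadratic maps approach a repelling fixed point, but only in time average [15]. The closest result is due to Scheutzow and Vorkastner [14], who constructed random monotone maps of the line that synchronize globally with a positive exponent. Their maps expand only on a random neighborhood of the fixed point, whose size has a non-integrable logarithm, and they admit no uniform $C^2$ bound.

Here we show that SP needs neither round-off nor irregular maps. It occurs in the polynomial response system of [7,8] under a smooth stationary drive. We also prove the form of the criterion of [8] that holds for all drives.

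The response lattice and the corresponding sites of the drive obey
\begin{align}
y_i(t+1)&=(1-\epsilon)f(y_i(t))+\epsilon f(y_{i+1}(t)),\label{y}\\
x_i(t+1)&=(1-\epsilon)f(x_i(t))+\epsilon f(x_{i+1}(t)),\label{x}
\end{align}
for $i=1,\dots,N$, where $f(x)=4x(1-x)$ and $y_{N+1}=x_{N+1}=x_0$. All variables lie in $[0,1]$. We call $x_0(t)$ the signal and $u(t)=f(x_0(t))$ the input, and write $x=(x_1,\dots,x_N)$, $y=(y_1,\dots,y_N)$. Let $|\cdot|$ be the maximum norm and $\odot$ the componentwise product. Let $W$ be the matrix with $1-\epsilon$ on the diagonal and $\epsilon$ just above it. The error $e=y-x$ satisfies
\begin{equation}
e(t+1)=W\big[e(t)\odot\big(f'(x(t))-4e(t)\big)\big].\label{err}
\end{equation}
The finite-time conditional exponents along a trajectory $y$ are
\begin{equation}
\lambda_i^T(y)=\ln(1-\epsilon)+\frac1T\sum_{t=0}^{T-1}\ln|f'(y_i(t))| .
\end{equation}

Two limits must be distinguished. The numbers $\lambda_i=\lim_T\lambda_i^T(x)$ are the exponents of Eq.~(\ref{err}) linearized about the synchronized motion. They are the conditional, or transverse, exponents of the usual criterion [1]. The formula in [8] is written along the response, and gives $\tilde\lambda_i=\limsup_T\lambda_i^T(y)$. The two agree in any simulation in which $y$ has become identical to $x$. We settle the question for both.

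In [7,8] the signal comes from a logistic map that closes the chain (\ref{x}) into a ring. Our signal comes from a rotation and a logistic map, both advanced once every $p$ steps. On $\Omega=\mathbb Z_p\times(\mathbb R/\mathbb Z)\times[0,1]$ put
\begin{equation}
S(s,\theta,\phi)=\begin{cases}(s+1,\theta,\phi),&0\le s<p-1,\\ (0,\theta+\omega,f(\phi)),&s=p-1,\end{cases}
\qquad \omega=\frac{\sqrt5-1}2 .
\end{equation}
The product of the uniform measures in $s,\theta$ and the arcsine law in $\phi$ is invariant and ergodic. It is equivalent to Lebesgue measure and has entropy $(\ln2)/p$.

\medskip\noindent{\bf Theorem 1.} {\sl Let $N\ge1$, $0<\epsilon<1/2$, $0<\gamma<1$, and let $r\ge1$ be an integer. There are $p$ and $C^r$ functions $X_0,\dots,X_N:\Omega\to[0,1]$ whose values $x_i(t)$ along every orbit of $S$ satisfy Eq.~(\ref{x}), such that for almost every initial point of $\Omega$:

(a) All $N$ exponents $\lambda_i$ exist and are positive.

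(b) There is an open set of initial states $y(0)$, with $x(0)$ in its closure, for which
\begin{equation}
|y(t)-x(t)|\le\exp(-t^\gamma)\quad\text{for all large }t.\label{conv}
\end{equation}
Moreover:

(c) If $N=1$, $\epsilon>(3-\sqrt5)/4\approx0.191$ and $\eta>0$, the drive can be chosen so that Eq.~(\ref{conv}) holds with probability greater than $1-\eta$ for uniformly random initial conditions in $\Omega\times[0,1]$.

If $\phi$ is omitted, so that the drive is quasiperiodic, all of this holds with $C^\infty$ functions.}

\medskip
Part (c) includes the couplings $0.200$ and $0.335$ examined in [8]. The time needed to synchronize to a given number of digits now grows at most like the power $1/\gamma$ of that number.

For the second result let $H(q)=-q\ln q-(1-q)\ln(1-q)$. Let $q_i^T$ be the fraction of times $t<T$ at which exactly one of $x_i(t)$, $y_i(t)$ is below $1/2$.

\medskip\noindent{\bf Theorem 2.} {\sl Let $N\ge1$ and $0<\epsilon<1$. Fix any signal and any solution $x$ of Eq.~(\ref{x}).

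(a) For almost every $y(0)$, every $i$ and all large $T$,
\begin{equation}
\lambda_i^T(y)\le H(q_i^T)+3T^{-1}\ln T.\label{ent}
\end{equation}
Consequently, for almost every $y(0)$, if $|y_i-x_i|$ tends to zero even in time average, then $\tilde\lambda_i\le0$.

(b) If all $\lambda_i$ exist and are positive, $|y-x|$ can decay exponentially only by vanishing after finitely many steps. This happens for at most countably many $y(0)$.}

\medskip
Thus the range $\gamma<1$ in Theorem 1 cannot be extended.

The mechanism is easiest to see for $N=1$. At each step the error is multiplied by $4(1-\epsilon)(1-x-y)$, while the linearization has $1-2x$ in place of $1-x-y$. We let the drive pass close to $1/2$ twice. At the first passage the response is at $1/2$, which squares the spread of a bundle of response orbits. At the second, $x+y$ is almost exactly $1$, which reduces the error to a tiny prescribed value. The positive exponent then amplifies this error, and it reaches just the right size at a later pair of passages. The passages used come ever closer to $1/2$, so the error tends to zero.

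Contracting an open set by a chain of quadratic passages is an idea from the construction of wandering domains by Colli and Vargas [16]; see also [17]. Our task is to fit such a chain into almost every orbit of one smooth stationary drive, while keeping the exponents positive.

We first need some control over Eq.~(\ref{x}). A {\sl path} is a finite trajectory with all inputs in $(0,1)$. It is {\sl regular} if none of its intermediate states has a coordinate equal to $1/2$. An input applied $j\le N$ steps before the end reaches only the sites $N,\dots,N-j+1$. It acts on the last of them through a product of factors $\epsilon$ and $f'$, the latter taken at intermediate states. Along a regular path, the Jacobian of the end point with respect to the last $N$ inputs is therefore triangular and invertible. The implicit function theorem gives the following.

\smallskip
(C) On a regular path of at least $N$ steps, small changes of the initial state, the earlier inputs and the required end point can be accommodated by a unique small analytic change of the last $N$ inputs.

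\smallskip
Write $\mathbf c=(1/2,\dots,1/2)$. The construction uses only this property of the lattice:

\smallskip
(P) There is a rest state $\mathbf h=(h,\dots,h)$, $0<h<1$, fixed by a constant input $u_*\in(0,1)$, with $\mu=(1-\epsilon)|f'(h)|>1$. There are regular paths of at least $N$ steps from $\mathbf h$ to $\mathbf c$ and from $\mathbf c$ to $\mathbf h$.

\smallskip
Consider first $N=1$. One step from any state reaches an open interval $J\subset(0,1)$, and the input $u=f(x)$ then makes the system follow $f$. Since $f$ is conjugate to the tent map, $f^n(J)=[0,1]$ for all large $n$. An orbit of $f$ that ends in $(0,1)$ avoids $0$, $1/2$ and $1$ before its end. Hence any state can be joined to all points of $(0,1)$ by regular paths of any sufficiently large length. So (P) holds, for instance with $h=u_*=3/4$ and $\mu=2(1-\epsilon)$. We verify (P) for $N>1$ later, and use vector notation so that nothing has to be repeated.

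\medskip\noindent{\bf Lemma 1.} {\sl There are constants $L$, $\rho\le1$, $C\ge1$ and a family of input sequences of length $L$ leading from $\mathbf h$ to $\mathbf h$. The family is holomorphic in $(\sigma,\tau)\in\mathbb C\times\mathbb C^N$ for $|\sigma|,|\tau|\le\rho$, and gives paths for real parameters. Let $E=E_{\sigma,\tau}$ send the error at the start to the error at the end.

(i) There is a holomorphic $\zeta(\sigma)=O(\sigma)$, real for real $\sigma$, such that the trajectory from $\mathbf h+\zeta(\sigma)$ passes through $\mathbf c$ and $E(\zeta(\sigma))=\sigma^4\tau$.

(ii) Up to factors bounded above and below, each $|f'(x_i)|$ equals $|\sigma|$ at one step, $|\sigma|^2$ at another, and $1$ at the others.

(iii) If $\sigma\ne0$ and $|w|\le|\sigma|^6/C$, then $w$ has a preimage $E^{-1}(w)$ with $|E^{-1}(w)|\le C|\sigma|^{-3}|w|$. It is holomorphic in $(w,\sigma,\tau)$ and real for real data.}

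\medskip\noindent{\sl Proof.} By (P) and (C) there is a loop from $\mathbf h$ through $\mathbf c+b$ back to $\mathbf h$, depending analytically on a small vector $b$. By Eq.~(\ref{err}) its error map is
$$e\mapsto Q_b\big(P_b(e)\odot(2b+P_b(e))\big).$$
Here $P_b$ describes the steps before the passage, and $Q_b$ consists of $-4W$ followed by the later steps. Both fix $0$ and have invertible derivative there. Choose a real vector $v$ such that neither $v$ nor $m=DP_0(0)DQ_0(0)(v\odot v)$ has a zero entry. This is possible because every entry is a nonzero polynomial in $v$.

Run the loop twice, first with $b=\sigma v$ and then with $b=\sigma^2\beta$. Put $\zeta(\sigma)=P_{\sigma v}^{-1}(-\sigma v)$. The trajectory with this initial error is at $\mathbf c$ at the first passage. Its error at the second passage is $\sigma^2g$, where
$$g(\sigma,\beta)=\sigma^{-2}P_{\sigma^2\beta}\big(Q_{\sigma v}(-\sigma^2v\odot v)\big)$$
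is holomorphic and $g(0,\beta)=-m$. Its final error, divided by $\sigma^4$, is
$$\sigma^{-4}Q_{\sigma^2\beta}\big(\sigma^4g\odot(2\beta+g)\big).$$
This is also holomorphic, and at $\sigma=0$ it equals $DQ_0(0)[m\odot(m-2\beta)]$. It therefore vanishes at $(\sigma,\beta)=(0,m/2)$ with invertible derivative in $\beta$. Setting it equal to $\tau$ defines a holomorphic $\beta(\sigma,\tau)$ near $m/2$. For small $\rho$ this proves (i) and (ii).

By (ii), $\|DE(0)^{-1}\|\le C_0|\sigma|^{-3}$ for some $C_0\ge1$. Since $E$ is a polynomial with bounded coefficients, we may also assume $\|DE(e)-DE(0)\|\le C_0|e|$ for $|e|\le1$. The map $e\mapsto e+DE(0)^{-1}(w-E(e))$ then contracts by a factor $1/2$ on the ball $|e|\le|\sigma|^3/(2C_0^2)$. It preserves this ball if $|w|\le|\sigma|^6/(4C_0^3)$. Its fixed point gives (iii) with $C=4C_0^3$. \hfill$\square$

\medskip
A {\sl block} consists of this excursion followed by $\ell$ steps at rest, and $p=L+\ell$. The number $\ell$ will be chosen last. Let $G$ be the error map of one step at rest. All eigenvalues of $DG(0)=f'(h)W$ have modulus $\mu>1$. On a small fixed complex ball $|w|\le\rho_0\le1$, the iterates of the local inverse therefore satisfy
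\begin{equation}
|G^{-\ell}(w)|\le|w|/K,\qquad K\to\infty\ \text{ as }\ \ell\to\infty .
\end{equation}
We take $\rho_0<\min(h,1-h)$, and shrink $\rho$ so that $|\zeta|\le\rho_0$.

The blocks are now attached to the drive. Block $n$ has $\theta_n=\theta+n\omega$ and $\phi_n=f^n(\phi)$, and uses the parameters $\sigma_n=\sigma(\theta_n,\phi_n)$ and $\tau_n=\tau(\theta_n,\phi_n)$. For $i\ge1$, $X_i(s,\theta,\phi)$ is the state of site $i$ at step $s$ of the block. The signal $X_0$ is the root in $(0,1/2)$ of $f(X_0)=u$. These functions satisfy Eq.~(\ref{x}) and are as smooth as $\sigma$ and $\tau$.

Fix $\alpha\in(\gamma,1)$ and define the $C^\infty$ function
\begin{equation}
\sigma(\theta,\phi)=\frac\rho4(1+\phi)\exp\big(-|\sin\pi\theta|^{-\alpha}\big),\qquad\sigma(0,\phi)=0 .
\end{equation}
In the quasiperiodic case set $\phi=0$. Otherwise the signal, together with $(s,\theta)$, determines $\phi$ through $\sigma$, so the signal itself is chaotic. If $\|\theta\|$ denotes the distance from $0$ on the circle, then
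\begin{equation}
\frac\rho4\exp(-\|\theta\|^{-\alpha})\le\sigma\le\frac\rho2\exp\big(-(\pi\|\theta\|)^{-\alpha}\big).\label{sig}
\end{equation}

Part (a) of Theorem 1 already follows, for any measurable $\tau$ with $|\tau|\le\rho$. By Lemma 1(ii), block $n$ contributes $\ell\ln\mu+3\ln\sigma_n+O(1)$ to $T\lambda_i^T(x)$, with $O(1)$ independent of $\ell$. Since $\alpha<1$, $\ln\sigma$ is integrable. Birkhoff's theorem gives
\begin{equation}
\lambda_i=\ln\mu+O(1/\ell)>0
\end{equation}
almost everywhere, for large $\ell$.

It remains to choose $\tau$. Put $a_k=2^{-k^2}$ and $I_k=\{\|\theta\|\le a_k\}$, so that $I_1$ is the whole circle. The {\sl level} of $\theta$, and of its block, is the $k$ with $\theta\in I_k\setminus I_{k+1}$.

We use two properties of the golden rotation. First, $\|n\omega\|\ge1/(3n)$ for $n\ge1$. Second, any $3/a_k$ consecutive orbit points include one in $I_k$. Indeed, take a Fibonacci number $F\in[3/(2a_k),3/a_k]$. Then $F$ consecutive points lie within $1/F$ of the distinct vertices of a regular $F$-gon, so one lies within $3/(2F)$ of $0$. The first return time $n$ of a point of $I_k$ to $I_k$ thus satisfies
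\begin{equation}
1/(6a_k)\le n\le3/a_k.\label{ret}
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\sl Suppose that $\theta_n\in I_k$ and $\theta_{n-1},\dots,\theta_{n-M}\notin I_k$. Give the blocks $n-M,\dots,n-1$ any complex parameters with $|\sigma'_j-\sigma_j|\le\sigma_j/2$ and $|\tau'_j|\le\rho$, and let $|\sigma_n'|\le\rho$. Then there are errors $w_0=\zeta(\sigma'_n),w_1,\dots,w_M$ such that block $n-j$ sends $w_j$ to $w_{j-1}$ and
$$|w_j|\le e^{-\Lambda j}|w_0| .$$
They are holomorphic in the parameters and real for real parameters. The constant $\Lambda$ does not depend on $k$ or $M$, and tends to infinity with $\ell$.}

\medskip\noindent{\sl Proof.} For $1\le i\le M$ we have both $\|\theta_{n-i}\|>a_k$ and $\|\theta_{n-i}\|\ge\|i\omega\|-a_k$, so $\|\theta_{n-i}\|\ge1/(6i)$. Hence the points $0,\theta_{n-1},\dots,\theta_{n-j}$ are at mutual distances at least $1/(6j)$, and
$$\sum_{i=1}^j\|\theta_{n-i}\|^{-\alpha}\le2\sum_{i=1}^j\Big(\frac{i}{6j}\Big)^{-\alpha}\le\frac{12j}{1-\alpha}.$$
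By Eq.~(\ref{sig}), $\Pi_j=\prod_{i=1}^j|\sigma'_{n-i}|^{-1}\le e^{C_1j}$, where $C_1=\ln(8/\rho)+12/(1-\alpha)$. Put $\Lambda=\ln(K/C)-6C_1$, which is positive for large $\ell$.

Define $w_{j+1}=E^{-1}(G^{-\ell}(w_j))$, with the parameters of block $n-j-1$. We show by induction that this is legitimate and that $|w_j|\le(C/K)^j\Pi_j^3|w_0|$. If the bound holds for $j$, then $|w_j|\le\rho_0$ and
$$C|\sigma'_{n-j-1}|^{-6}\,|G^{-\ell}(w_j)|\le(C/K)^{j+1}\Pi_{j+1}^6\le e^{-\Lambda(j+1)}<1 .$$
So Lemma 1(iii) applies, and it gives the bound for $j+1$. \hfill$\square$

\medskip
We define $\tau$ by induction on the level, keeping $|\tau|\le\rho/2$. Let $\theta=\theta_0$ have level $k$ and first return time $n$ to $I_k$. The blocks $1,\dots,n-1$ have lower levels, so their parameters are already defined. Apply Lemma 2 with $M=n-1$ and put
\begin{equation}
\tau^*=\sigma_0^{-4}\,G^{-\ell}(w_{n-1}).
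\end{equation}
By Lemma 1(i), the choice $\tau_0=\tau^*$ has the following effect:
\begin{equation}
\text{error $\zeta(\sigma_0)$ at the start of block $0$}\ \longmapsto\ \text{error $\zeta(\sigma_n)$ at the start of block $n$}.\label{relay}
\end{equation}

Regard $\tau^*$ as a function of the list $q=(\sigma_0,\dots,\sigma_n,\tau_1,\dots,\tau_{n-1})$. By Lemma 2 and Eq.~(\ref{sig}), it is holomorphic on the polydisc of radius
$$\varrho_k=(\rho/8)\exp(-a_{k+1}^{-\alpha})$$
about the actual list, and is bounded there by $\varrho_k^{-4}e^{-\Lambda n}$. Since $\alpha<1$, we have $a_{k+1}^{-\alpha}=o(1/a_k)$. By Eq.~(\ref{ret}) we may therefore take $\ell$ so large that, for all $k$ and on the whole polydisc,
\begin{equation}
|\tau^*|\le(\rho/2)\,e^{-\Lambda n/2}.\label{tau}
\end{equation}

The return time is discontinuous in $\theta$, so a cutoff is needed. Let $D_k$ consist of the $\theta$ for which $\|\theta+j\omega\|\in\{a_k,a_{k+1}\}$ for some $0\le j\le3/a_k$. It has at most $16/a_k$ points. Fix $0<\delta<1$ and put $\delta_k=\delta a_{k+1}^3$. By smoothing an indicator function, choose $\chi_k(\theta)\in[0,1]$ equal to $0$ within distance $\delta_k$ of $D_k$ and to $1$ beyond distance $3\delta_k$, with $j$th derivative $O(\delta_k^{-j})$. The set $Z_k=\{\chi_k\ne1\}$ has measure at most $96\delta a_{k+1}^2$.

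Define $\tau^{(k)}=\chi_k\tau^*$ at level $k$ and $\tau^{(k)}=0$ elsewhere, and put $\tau=\sum_k\tau^{(k)}$. Each $\tau^{(k)}$ is $C^\infty$, because the return time and the property of having level $k$ are constant between consecutive points of $D_k$.

We check that the sum is $C^r$. Let $\|\cdot\|_r$ be the $C^r$ norm and $M_k=1+\sum_{j<k}\|\tau^{(j)}\|_r$. Let $\Theta\ge1$ bound the norm on $C^r$ of composition with $(\theta,\phi)\mapsto(\theta+\omega,f(\phi))$. On an arc where the return time is $n$, the list $q$ has $C^r$ norm $O(M_k\Theta^n)$.

By Cauchy's inequality, the $j$th derivative of $\tau^*$ with respect to $q$, as a multilinear map in the maximum norm, is at most $(j/\varrho_k)^j$ times the bound (\ref{tau}). The chain rule then gives
$$\|\tau^{(k)}\|_r\le C_r\max_n\Big(\frac{M_k\Theta^n}{\delta_k\varrho_k}\Big)^re^{-\Lambda n/2},$$
with $n$ in the range (\ref{ret}). Choose $\ell$ so that $\Lambda\ge4r\ln\Theta$. Since $\ln(1/\delta_k\varrho_k)=o(1/a_k)$, it follows that
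\begin{equation}
\|\tau^{(k)}\|_r\le C_r'M_k^r\exp\big(-\Lambda/(25a_k)\big).\label{cr}
\end{equation}
In particular $M_{k+1}\le(1+C'_r)M_k^r$, so $\ln M_k=O((r+1)^k)=o(1/a_k)$. The right side of Eq.~(\ref{cr}) is therefore summable, and $\tau$ is $C^r$. Without $\phi$ we have $\Theta=1$ for every $r$, so a single choice of $\ell$ gives a $C^\infty$ drive. The choice of $\ell$ does not depend on $\delta$.

Does a typical drive orbit allow Eq.~(\ref{relay}) to be used forever? Let block $0$ be the first complete block, and discard the countably many $\theta$ whose orbit hits $0$. Call a block a {\sl record} if its level is at least that of every earlier block. The records of level $k$ are the visits to $I_k$ before the first visit to $I_{k+1}$. The record that follows one of level $k$ is the first return to $I_k$. Put
\begin{align*}
Y_k&=\{\theta:\ \theta_n\in Z_k\text{ for some }0\le n\le3/a_{k+1}\},\\
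Y_k'&=\{\theta:\ \theta_n\in I_{k+1}\text{ for some }0\le n\le k^2/a_k\}.
\end{align*}
Their measures are at most $384\delta a_{k+1}$ and $2k^24^{-k}$. By the Borel--Cantelli lemma, almost every $\theta$ avoids both sets for all $k\ge k_0$, with some $k_0\ge2$.

For such $\theta$ and $k\ge k_0$, the records of level $k$ all precede block $3/a_{k+1}$, so $\chi_k=1$ at each of them. There are at least $\lfloor k^2/3\rfloor$ of them, because $\theta\notin Y_k'$. Number the records $j=0,1,\dots$ from the first visit to $I_{k_0}$, and let $n_j$ be the number of blocks from record $j$ to record $j+1$. If record $j$ has level $k$, then $n_j\le3\cdot2^{k^2}$ and $j\ge\sum_{i=k_0}^{k-1}\lfloor i^2/3\rfloor$. Hence
\begin{equation}
n_j\le\exp\big[C_2(1+j^{2/3})\big],\qquad R=\sum_{j\ge0}2^{-j}n_j\le C_3,\label{nj}
\end{equation}
where $C_2$ and $C_3$ depend only on $k_0$.

Let $z$ be the response trajectory that has error $\zeta(\sigma)$ at the start of record $0$. By Eq.~(\ref{relay}) it has error $\zeta(\sigma)$ at the start of every later record, and it passes through $\mathbf c$ in each of them. One step multiplies distances in the cube by at most $4$. From a record of level $k$ to the next record, Lemma 2 and Eq.~(\ref{sig}) therefore give
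$$|z(t)-x(t)|=O\big(\exp[-(\pi a_k)^{-\alpha}]\big),\qquad t=O(1/a_{k+1}).$$
Since $\ln a_{k+1}/\ln a_k\to1$ and $\alpha>\gamma$, this is $o(\exp(-t^\gamma))$.

Now let $y$ be another response trajectory, at distance $d_j$ from $z$ at the start of record $j$. The step at which $z=\mathbf c$ turns a distance $d$ into at most $4d^2$. Hence $d_{j+1}\le16^{pn_j}d_j^2$, and by summation $2^{-j}\ln d_j\le\ln d_0+pR\ln4$. So
\begin{equation}
d_0\le e^{-1}4^{-pR}\quad\Longrightarrow\quad d_j\le\exp(-2^j)\ \text{ for all }j.\label{tube}
\end{equation}
Between records $j$ and $j+1$ the distance is at most $4^{pn_j}d_j$, and the elapsed time is $e^{o(j)}$ by Eq.~(\ref{nj}). Thus $|y-z|=o(e^{-t})$, and Eq.~(\ref{conv}) holds for $y$.

Finally, Lemma 2 continues $z$ backwards to the start of block $0$, with an error that tends to zero as $k_0$ is increased. Since $\sigma\ne0$, the state $x$ stays in the open cube and no $f'(x_i)$ vanishes. For large $k_0$ we can therefore continue $z$ through the incomplete initial block as well. By continuity, a neighborhood of $z(0)$ satisfies the condition in Eq.~(\ref{tube}), and $z(0)\to x(0)$ as $k_0\to\infty$. This proves part (b), given (P).

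For part (c), let $N=1$ and use the variable $v=-4(1-\epsilon)(y-1/2)$. One step becomes
$$v\mapsto v^2-4(1-\epsilon)(1/2-\epsilon+\epsilon u).$$
For $(3-\sqrt5)/4<\epsilon<1/2$, some $u_*\in(0,1)$ makes this $v\mapsto v^2-1$, and $|v|\le2(1-\epsilon)<1+\omega$. We take as rest state $h$ the fixed point $v=-\omega$, for which $\mu=2\omega>1$. The superstable cycle $\{0,-1\}$ corresponds to two points $z^1=1/2$ and $z^2>h>1/2$.

At rest, $|v|$ decreases while it exceeds $1$, and eventually $|v|\le\omega$. If $0<|v|<\omega$, the second iterate $v^2(v^2-2)$ has smaller modulus, and repeating it converges quadratically to $0$. So all but countably many initial states are within $\exp(-2^{t/3})$ of the cycle for all large $t$. We now feed this cycle into the chain of records.

\medskip\noindent{\bf Lemma 3.} {\sl There is a regular path from $h$ to $h$, depending analytically on a small parameter $w$, whose inputs carry both $z^1$ and $z^2$ to $h+w$.}

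\medskip\noindent{\sl Proof.} Follow the trajectories $x,z^1,z^2$ that start at $h,z^1,z^2$. At times $n\ge1$ they differ by at most $1-\epsilon$. For large $n$ we can steer $x(n)$ below $\epsilon/2$, or above $1-\epsilon/2$. So $x(n)+z^1(n)-1$ takes both signs on the connected set $(0,1)^n$ of inputs, and vanishes somewhere. Its derivative with respect to the last input is $2\epsilon$. It can therefore be kept at zero while the earlier inputs range over an open set.

At each step, the difference of two trajectories is multiplied by $4(1-\epsilon)$ times one minus their sum. These factors are nonzero at time $0$. At times $1,\dots,n-1$ they, and $x-1/2$, are nonconstant polynomials in the earlier inputs, so we may assume that none vanishes. The three points are then distinct at time $n$. As $x+z^1=1$ there, we have $x\ne1/2$ and $x+z^2\ne1$. The next step merges $z^1$ with $x$, but not $z^2$. Choose its input so that again $x\ne1/2$ and $x+z^2\ne1$. Repeat the argument to make $x+z^2=1$, and then steer $x$ back to $h$ by a regular path.

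Change by $s_1$ and $s_2$ the two inputs that tuned these sums, and correct the last input so that $x$ still ends at $h$. The final errors $e^1,e^2$ vanish at $s_1=s_2=0$, and $e^1=0$ whenever $s_1=0$. The derivatives $\partial e^1/\partial s_1$ and $\partial e^2/\partial s_2$ are nonzero there, because each error is nonzero before merging and $f'(x)$ never vanishes. The inverse function theorem solves $e^1=e^2=w$. \hfill$\square$

\medskip
Put this path, with $w=\zeta(\sigma)$, in front of the excursion. Replace $\zeta(\sigma)$ by its small preimage under the error map of the added path. Lemma 1 remains true with new constants, so the whole construction applies. In addition, a trajectory that starts a block at $z^1$ or $z^2$ merges with the one that starts at $h+\zeta(\sigma)$, before the latter passes through $1/2$.

Choose $k_0$ and $\delta$ so that $\bigcup_{k\ge k_0}Y_k'$ and $\bigcup_{k\ge1}Y_k$ each have measure less than $\eta/4$. Outside these sets, $\chi_k=1$ at every record. We may then number the records from block $0$, and Eq.~(\ref{nj}) still holds with constants that depend only on $k_0$.

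For large $\ell$, with probability above $1-\eta/4$ the drive starts at rest, with at least $\eta p/8$ steps remaining before block $0$. Except for a further probability $\eta/4$, the response then reaches block $0$ within $\exp(-2^{\eta p/24})$ of $z^1$ or $z^2$. For large $p$ this is less than $e^{-1}4^{-pC_3}$. Applying Eq.~(\ref{tube}) to the trajectory from that cycle point proves part (c).

For $N>1$ only (P) remains to be checked. Take $h=u_*=3/4$. A spatially uniform state stays uniform and follows $f$ when the input is $u=f(x_1)$. By (C), regular paths of $N$ steps lead from $\mathbf h$ to every nearby state, and from every nearby state to $\mathbf h$. The preimages of $1/2$ under $f$ are dense. So we can go from $\mathbf h$ to a nearby uniform state at such a preimage, and then on to $\mathbf c$.

For the return, the inputs $1,0$ take $\mathbf c$ to the zero state. The number $\xi_n=\sin^2(2^{-n}\pi/3)$ satisfies $f^n(\xi_n)=3/4$. Apply to the zero state the $n$ inputs that carry the uniform state $\xi_n$ to $\mathbf h$. In Eq.~(\ref{err}) we have $|f'(x_i)-4e_i|\le4$, and $W$ has nonnegative entries. The final distance from $\mathbf h$ is thus at most
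$$4^n\xi_n\|W^n\|\le(\pi/3)^2\|W^n\|,$$
which tends to zero because all eigenvalues of $W$ equal $1-\epsilon$.

For large $n$, all input sequences near this one end close to $\mathbf h$. Each $x_i(t)-1/2$ with $t\ge1$ is a nonzero polynomial in the inputs, as the sequence $1,0,0,\dots$ shows. So one of these nearby sequences lies in $(0,1)^{n+2}$ and gives a regular path, which (C) completes to $\mathbf h$. This finishes the proof of Theorem 1. \hfill$\square$

\medskip
The drive can also be closed into a ring, with $x$ as a dynamical variable. For $x$ near $\mathbf h$, let $U(x)$ be the first of the $N$ inputs that lead to $\mathbf h$ by (C). By uniqueness, the feedback $u=U(x)$ reaches $\mathbf h$ in $N$ steps. Extend $U$ smoothly and use it during the rest phases, with $\ell\ge N$. The graph of $(X_1,\dots,X_N)$ then absorbs a neighborhood of itself in finite time, and the signal on it is unchanged.

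Why does the test fail here? At its $j$th passage near $\mathbf c$, the response has $|f'(y_i)|=O(\exp(-2^j))$, while the elapsed time is only $e^{o(j)}$. Hence $\tilde\lambda_i=-\infty$, although $y-x\to0$ and $\lambda_i>0$. Theorem 2 shows that some such discrepancy is unavoidable. Its first part is an elementary count of itineraries. Related results, which derive absolutely continuous invariant measures from positive exponents, are due to Keller [18] and, for stationary drives, to Ara\'ujo and Solano [19].

\medskip\noindent{\sl Proof of Theorem 2.} (a) Fix $i$ and the initial values of the sites above $i$. Then $y_i(T)$ is a function of $y_i(0)$, with derivative of modulus $\exp(T\lambda_i^T(y))$. It is injective on the set of initial values with a given itinerary of length $T$ relative to $1/2$, and its values lie in $[0,1]$. The part of this set on which the derivative exceeds $B$ in modulus therefore has measure at most $1/B$.

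There are $\binom Tk\le e^{TH(k/T)}$ itineraries that differ from that of $x_i$ in exactly $k$ places. Take $B=T^3e^{TH(k/T)}$ and sum over $k$. Then Eq.~(\ref{ent}) fails on a set of measure at most $(T+1)T^{-3}$. Fubini's theorem and the Borel--Cantelli lemma give the first claim.

Suppose that the mean of $|y_i-x_i|$ tends to zero, while $\lambda_i^T(y)\ge\lambda>0$ along a sequence of $T$. Let $0<\kappa<1/2$. The factor $(1-\epsilon)|f'(y_i)|$ is at most $8\kappa$ when $|y_i-1/2|\le\kappa$, and at most $4$ otherwise. Along this sequence, the times with $|y_i-1/2|\le\kappa$ thus have frequency at most $\ln4/\ln(1/2\kappa)$. At any other time a mismatch requires $|y_i-x_i|>\kappa$, and such times have vanishing frequency. Since $\kappa$ is arbitrary, $q_i^T\to0$ along the sequence. This contradicts Eq.~(\ref{ent}).

(b) Suppose that the error decays exponentially without vanishing. Let $i$ be the largest index for which $e_i$ is not eventually zero. For large $t$,
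$$e_i(t+1)=(1-\epsilon)\big(f'(x_i(t))-4e_i(t)\big)e_i(t)\ne0 .$$
Since $\lambda_i$ exists and is finite, $\ln|f'(x_i(t))|=o(t)$, and so $e_i(t)/f'(x_i(t))\to0$. It follows that $t^{-1}\ln|e_i(t)|\to\lambda_i>0$, which is impossible. Each step of the lattice is at most $2^N$-to-one, so only countably many initial states ever merge with $x$. \hfill$\square$

\medskip
Theorem 2 applies directly to the ring of [7,8]. Take the values $0.105$ and $0.025$ reported in [8] as the exponents along the response. Since $H(0.02)<0.105$ and $H(0.003)<0.025$, the two systems must then lie on opposite sides of $1/2$ for more than $2\%$ and $0.3\%$ of the time, respectively. This supports the round-off explanation of those simulations. The theorem also excludes SP, with probability one, for two replicas started at random under a common signal, since their roles can be exchanged.

In conclusion, negative conditional Lyapunov exponents of the synchronized motion are not necessary for synchronization. The one-way coupled logistic lattice can synchronize in exact arithmetic with all of them positive, under a smooth stationary chaotic drive. The drive is specially tuned and small perturbations are still amplified, so we claim no robustness to noise. We have also not shown that the probability can equal one. What holds for every drive is that synchronization with all exponents positive is slower than exponential, apart from exact coincidence, and that almost every synchronizing response has nonpositive exponents along its own orbit.

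\bigskip
{\bf References}
\begin{description}
\item[1.] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 64}, 821 (1990).
\item[2.] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E {\bf 51}, 980 (1995).
\item[3.] L. Yu, E. Ott, and Q. Chen, Phys. Rev. Lett. {\bf 65}, 2935 (1990).
\item[4.] A. Maritan and J. R. Banavar, Phys. Rev. Lett. {\bf 72}, 1451 (1994).
\item[5.] A. S. Pikovsky, Phys. Rev. Lett. {\bf 73}, 2931 (1994).
\item[6.] L. Longa, E. M. F. Curado, and F. A. Oliveira, Phys. Rev. E {\bf 54}, R2201 (1996).
\item[7.] J. W. Shuai, K. W. Wong, and L. M. Cheng, Phys. Rev. E {\bf 56}, 2272 (1997).
\item[8.] C. Zhou and C.-H. Lai, Phys. Rev. E {\bf 58}, 5188 (1998); arXiv:nlin/0005002.
\item[9.] B. N. Roth and M. Wilkinson, arXiv:1912.04241.
\item[10.] M. Baia, F. Bagnoli, T. Matteuzzi, and A. Pikovsky, arXiv:2501.12398.
\item[11.] V. P. H. Goverse, A. J. Homburg, and J. S. W. Lamb, arXiv:2503.08244.
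\item[12.] G. A. Leonov and N. V. Kuznetsov, Int. J. Bifurcation Chaos {\bf 17}, 1079 (2007).
\item[13.] F. Balibrea and M. V. Caballero, ESAIM Proc. Surv. {\bf 46}, 1 (2014).
\item[14.] M. Scheutzow and I. Vorkastner, arXiv:1701.06853.
\item[15.] F. Hofbauer and G. Keller, Commun. Math. Phys. {\bf 127}, 319 (1990).
\item[16.] E. Colli and E. Vargas, Ergodic Theory Dynam. Systems {\bf 21}, 1657 (2001).
\item[17.] S. Kiriki and T. Soma, Adv. Math. {\bf 306}, 524 (2017).
\item[18.] G. Keller, Ergodic Theory Dynam. Systems {\bf 10}, 717 (1990).
\item[19.] V. Ara\'ujo and J. Solano, arXiv:1111.4540.
\end{description}

\end{document}
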